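# Nonlinear Ensembles of Hyperbolic PDEs: Landau Damping by Localized Scalar Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing backstepping designs for continuum ensembles of transport PDEs concern linear plants whose members leave the domain in bounded time. We stabilize a nonlinear ensemble on the torus, from which nothing leaves and on which the inputs act bilinearly. This is the Vlasov equation, including Vlasov–Poisson in any dimension. For every Gevrey homogeneous equilibrium without neutral modes, however unstable, we construct a static, globally Lipschitz feedback with finitely many scalar inputs under which small Gevrey perturbations undergo nonlinear Landau damping. The damping survives gain errors and exponentially decaying actuator errors. A Hautus rank condition on the actuators is sufficient, and it is necessary for stability with a linear bound. The actuators can be supported in any open set, and a single actuator suffices if it drifts at almost any constant velocity. A two-stream example illustrates the design.

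## I. Introduction

This paper takes scalar-input stabilization of a continuum of transport PDEs from linear ensembles to a nonlinear one.

*a) Control of hyperbolic ensembles:* Di Meglio, Vazquez and Krstic [4] stabilized $n+1$ coupled transport equations with one boundary input. Alleaume and Krstic [1] replaced the $n$ unactuated equations by a continuum indexed by a variable $y$. Humaloja and Bekiaris-Liberis [11] allow a continuum in both directions, with an input that is a function of $y$. Krstic [13] admits derivatives in $y$, provided the subsystem containing them is fast enough. All these plants are linear, and outflow through the boundary supplies their damping. The problems left open in [1] include nonlinear ensembles with in-domain actuation and multidimensional ensemble variables.

*b) From linear ensembles to the Vlasov equation:* We address these two problems for the basic nonlinear ensemble, in which member $y$ travels at velocity $y$ and a self-generated force moves mass between members. On the torus there is no outflow, and decay comes from phase mixing. Near linearly stable equilibria, nonlinear Landau damping was proved by Mouhot and Villani [17] and extended to Gevrey data in [3], [8], [12]. Linearly unstable equilibria, such as two-stream profiles, can be nonlinearly unstable [10].

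A linear design cannot simply be inserted into those proofs. They need the $k$-th harmonic of the force to decay like $e^{-\lambda|kt|^\gamma}$, hence faster for larger $k$. A localized actuator drives infinitely many harmonics with the same signal, so this signal has to decay much faster than the field it controls. Moreover, the state develops filaments and leaves every Gevrey ball, so a time-invariant law has to be defined in a much weaker topology.

*c) Application inspiration:* Suppressing kinetic instabilities is a central aim of plasma control. Controllability of Vlasov–Poisson by distributed particle sources is studied in [6], [7]. Einkemmer, Li, Mouhot and Yue [5] remove the unstable poles of the linearized equation by an open-loop field. They treat the nonlinear equation when that field cancels the self-consistent field everywhere. Feedback laws are proposed in [15], [18], [19]. We know of no earlier proof of nonlinear damping near an unstable equilibrium under feedback with finitely many localized inputs.

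*d) Organization:* Section II introduces the plant. Section III gives the design and the main theorem, which is proved in Section IV using the estimates of Sections V and VI. Section VII determines how many inputs are needed. Section VIII contains an example and Section IX open problems.

*e) Contribution:* Theorem 1 gives robust nonlinear stabilization by static feedback. Theorem 3 shows that its rank condition is sharp, and Corollary 1 reduces the actuation to one localized scalar input. The new device is a feedback, Lipschitz in a weighted $L^2$ norm, that forces the input to obey finite-dimensional linear target dynamics along the nonlinear flow.

Several tools are borrowed. The rank condition is the Fattorini–Hautus test, as in [2]. The fixed point in Section VI is of Lyapunov–Perron type, and its Gevrey estimates adapt those of [3], [8]. Lemma 2 is inspired by Loeper [14], and the formula for the feedback by McShane [16].

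## II. Hyperbolic PDE Ensemble with In-Domain Actuation

Let $x\in\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, with normalized measure, and let $y\in\mathbb R^d$. The plant is
$$u_t+y\cdot\nabla_xu+F\cdot\nabla_yu=0,\qquad F(t,x)=E(t,x)+b(x)U(t),\tag{1}$$
with input $U(t)\in\mathbb R^m$. We write $u=\mu(y)+w$, where $\mu$ is the equilibrium to be stabilized, and $\rho=\int w\,dy$. Subscripts $k,l\in\mathbb Z^d$ denote Fourier coefficients in $x$. The self-generated force is
$$E_k=\kappa_k\rho_k,\qquad \kappa_0=0,\quad \kappa_{-k}=\overline{\kappa_k},\quad |\kappa_k|\le C/|k|.$$
Vlasov–Poisson corresponds to $\kappa_k=-iak/|k|^2$, with $a>0$ for plasmas and $a<0$ for gravitation. The perturbation satisfies
$$w_t+y\cdot\nabla_xw+F\cdot\nabla_yw=-F\cdot\nabla\mu,\qquad w(0)=w_0.\tag{2}$$

Put $\langle z\rangle=(1+|z|^2)^{1/2}$, $n=\lfloor d/2\rfloor+1$ and $\varpi(y)=\langle y\rangle^{n-1/4}$, so that $1/\varpi\in L^2$. We use the norms
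$$\|h\|_X=\|\varpi h\|_{L^2_{x,y}},\qquad \|h\|_Y=\sup_x\|\varpi h(x,\cdot)\|_{L^2_y},$$
$$\|h\|_\lambda^2=\sum_{|\alpha|\le n}\sum_k\int e^{2\lambda\langle k,\eta\rangle^\gamma}|\partial_\eta^\alpha\hat h(k,\eta)|^2d\eta,$$
where $\hat h(k,\eta)=\iint he^{-ik\cdot x-i\eta\cdot y}dx\,dy$. All suprema are essential suprema. A *solution* is a real distributional solution with $w\in C_tX$, with $U$ locally bounded, and with $F$ locally bounded in $W^{1,\infty}(\mathbb T^d)$.

Throughout, $\gamma\in(1/3,1/2)$ and $\lambda>0$ are fixed and $\|\mu\|_{4\lambda}<\infty$. The real $d\times m$ matrix $b$ has zero mean and satisfies
$$|b_k|\le Ce^{-|k|^{\gamma'}}\quad\text{for some }\gamma'>\gamma/(1-\gamma).\tag{3}$$
Since $\gamma/(1-\gamma)<1$, this allows $b$ to have arbitrarily small support. Analytic equilibria and data are included.

The *profile* $g(t,x,y)=w(t,x+ty,y)$ solves
$$g_t+F(t,x+ty)\cdot(\nabla_y-t\nabla_x)(\mu+g)=0,\tag{4}$$
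and $\rho_k(t)=\hat g(t,k,kt)$. Set $m_k(t)=t\hat\mu(kt)$ and $S^0_k(t)=\hat w_0(k,kt)$. For $k\neq0$, define the nonlinear remainder $N$ by
$$\rho_k+m_k*(ik\cdot F_k)=S^0_k+N_k,\tag{5}$$
where $*$ is convolution on $[0,t]$. For a smooth profile, taking the Fourier transform of (4), integrating in time and setting $\eta=kt$ gives
$$N_k(t)=-i\sum_{l\ne0}\int_0^t(t-\tau)\,k\cdot F_l(\tau)\,\hat g(\tau,k-l,kt-l\tau)\,d\tau.\tag{6}$$
With the bounded scalars $a_k=ik\cdot\kappa_k$ and the rows $\beta_k=ik^{\mathsf T}b_k\in\mathbb C^{1\times m}$, equation (5) becomes
$$\rho_k+m_k*(a_k\rho_k+\beta_kU)=S_k,\qquad S=S^0+N.\tag{7}$$

A tilde denotes the Laplace transform, and $D_k(s)=1+a_k\tilde m_k(s)$ is the dispersion function. Let $Z_s=\{k\ne0:D_k(s)=0\}$. We assume:

**(A1)** $Z_s$ is empty when $\operatorname{Re}s=0$.

**(A2)** When $\operatorname{Re}s>0$, the rows $\beta_k$, $k\in Z_s$, are linearly independent.

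Sobolev embedding gives $|\hat\mu(\eta)|\le Ce^{-4\lambda|\eta|^\gamma}$, hence $\|m_k\|_{L^1}\le C|k|^{-2}$. Also $D_k(s)\to1$ as $|s|\to\infty$ in $\operatorname{Re}s\ge0$. Under (A1) there are therefore finitely many *unstable pairs* $(k,s)$, meaning $D_k(s)=0$ and $\operatorname{Re}s>0$, each of finite order $\nu(k,s)$. We suppose there is at least one, and we fix $\sigma>0$ smaller than all their real parts.

For Vlasov–Poisson with $\hat\mu$ exponentially decaying and $\hat\mu(0)\ne0$, (A1) excludes only countably many values of $a$. Indeed,
$$2i\operatorname{Im}\tilde m_k(i\omega)=\int_{\mathbb R}t\hat\mu(kt)e^{-i\omega t}dt$$
is analytic in $\omega$ and is not identically zero.

## III. Feedback Design

For inputs and fields we use a weak norm that allows exponential growth, together with two norms that express decay:
$$\|h\|_{\rm w}^2=\int_0^\infty e^{-2\sigma t}\|h(t)\|^2dt,\qquad |U|_\sigma=\sup_te^{\sigma t}|U(t)|,\qquad [h]^2=\sum_{k\ne0}\sup_tW_k(t)^2|h_k(t)|^2.$$
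Here $\|h(t)\|$ is the Euclidean or the $L^2(\mathbb T^d)$ norm, and
$$W_k(t)=(1+t)^3e^{\lambda_t\langle k,kt\rangle^\gamma},\qquad \lambda_t=\lambda+\lambda(1+t)^{-\vartheta},\qquad \vartheta=\tfrac{3\gamma-1}{2}\in(0,\gamma).$$
An additional subscript $-1$ means that $h_k$ is replaced by $h_k/|k|$, $k\neq0$. The constants $c,C>0$ never depend on the small parameters $\delta$ and $\varepsilon$ below.

### A. Target dynamics for the input

Consider the functions
$$t^je^{-st}\beta_k^{\mathsf T},\qquad (k,s)\text{ unstable},\quad 0\le j<\nu(k,s).\tag{8}$$
By (A2) they are linearly independent. Their span is closed under differentiation. It is also closed under conjugation, because $\overline{\beta_k}=\beta_{-k}$ and $\overline{D_k(s)}=D_{-k}(\bar s)$. Let $\mathcal V$ be the space of its real elements, and let the columns of $v(t)$ be an $L^2(0,\infty)$-orthonormal basis of $\mathcal V$.

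Then $v(t)=v_0e^{-Mt}$, where the eigenvalues of $M$ are the unstable roots $s$. Integrating $(v^{\mathsf T}v)'$ gives $M+M^{\mathsf T}=v_0^{\mathsf T}v_0$. For $\|U\|_{\rm w}<\infty$ define
$$\Pi U=v\int_0^\infty v^{\mathsf T}U\,d\tau,\qquad U^\perp=U-\Pi U,\qquad \mathcal PU(t)=v_0\int_0^\infty v(\tau)^{\mathsf T}U(t+\tau)\,d\tau.$$
Thus $\mathcal PU(t)$ is the initial value of $\Pi[U(t+\cdot)]$.

The target system is $U=\mathcal PU+e$, with a small error $e$. To solve it, put
$$\mathcal He(t)=e(t)-v_0\int_0^te^{-M(t-\tau)}v_0^{\mathsf T}e(\tau)\,d\tau.$$
The operator $\mathcal H$ is bounded for both $|\cdot|_\sigma$ and $\|\cdot\|_{\rm w}$. For $V\in\mathcal V$ and $|e|_\sigma<\infty$,
$$U=V+\mathcal He\quad\Longrightarrow\quad U-\mathcal PU=e,\qquad U^\perp=\mathcal He.\tag{9}$$
To see this, write $U=v_0\zeta+e$, where $\dot\zeta=-M\zeta-v_0^{\mathsf T}e$ and $V=v\zeta(0)$. Then $\dot\zeta=M^{\mathsf T}\zeta-v_0^{\mathsf T}U$. Since $\zeta$ is bounded, $\zeta(t)=\int_0^\infty v(\tau)^{\mathsf T}U(t+\tau)d\tau$, which gives (9).

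### B. Control law

The next two lemmas are proved in Section V.

**Lemma 1.** *There is a bounded linear map $\Lambda$, from real sources with $\|S\|_{{\rm w},-1}<\infty$ into $\mathcal V$, with the following property. Let $\rho$ solve (7) for such a source and for an input with $\|U\|_{\rm w}<\infty$. Then $\|\rho\|_{{\rm w},-1}<\infty$ if and only if $\Pi U=\Lambda S$. In that case $F_k=\kappa_k\rho_k+b_kU$ satisfies*
$$\|F\|_{\rm w}\le C(\|S\|_{{\rm w},-1}+\|U\|_{\rm w}),\qquad [F]\le C([S]_{-1}+|U|_\sigma).\tag{10}$$

Consider (2) on $t\ge0$ with a prescribed force $F$ of zero mean. Call $(F,w)$ *$\delta$-small* if $\|F(t)\|_{W^{1,\infty}}\le\delta$ and $\|w(t)\|_Y\le\delta$ for almost all $t$.

**Lemma 2.** *If $\delta\le\min(1,\sigma^2/4)$, any two $\delta$-small pairs satisfy*
$$\|N-N'\|_{{\rm w},-1}\le C\delta\big(\|w_0-w_0'\|_X+\|F-F'\|_{\rm w}\big).\tag{11}$$

A *quiet trajectory* $q=(w,U)$ is a global $\delta$-small solution of the nonlinear plant with bounded input. Time shifts of quiet trajectories are quiet.

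Free transport preserves the $X$ norm, so $\|S^0\|_{{\rm w},-1}\le C\|w_0\|_X$. A quiet trajectory has density bounded in $L^2$, so Lemma 1 gives
$$\Pi U=\Lambda S^0+\Lambda N.\tag{12}$$
For two quiet trajectories let $d(q,q')=\|w_0-w_0'\|_X+\|U^\perp-U'^\perp\|_{\rm w}$. By (10) and (12),
$$\|F-F'\|_{\rm w}+\|U-U'\|_{\rm w}\le C\,d(q,q')+C\|N-N'\|_{{\rm w},-1}.$$
For small $\delta$, (11) absorbs the last term. Writing $\mathcal N(q)=(\Lambda N)(0)\in\mathbb R^m$, we obtain
$$\|F-F'\|_{\rm w}+\|U-U'\|_{\rm w}\le C\,d(q,q'),\qquad |\mathcal N(q)-\mathcal N(q')|\le C_0\delta\,d(q,q').\tag{13}$$

The feedback is $\mathcal K=\mathcal K_0+\mathcal K_1$, where, for $h\in X$ and $j=1,\dots,m$,
$$\mathcal K_0h=(\Lambda S^0[h])(0),\qquad \mathcal K_1^j(h)=\inf_{q\text{ quiet}}\Big\{\mathcal N^j(q)+C_0\delta\big(\|h-w_0\|_X+\|U^\perp\|_{\rm w}\big)\Big\}.\tag{14}$$
Here $S^0[h]$ is the source $S^0$ generated by the datum $h$. The linear part $\mathcal K_0$ is an integral feedback.

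For quiet $q$ we have
$$|\mathcal K_1^j(w_0)-\mathcal N^j(q)|\le C_0\delta\|U^\perp\|_{\rm w}.$$
The upper bound follows by using $q$ itself in the infimum, and the lower bound follows from (13). The zero trajectory gives $\mathcal K_1(0)=0$. Each $\mathcal K_1^j$ is therefore a finite infimum of $C_0\delta$-Lipschitz functions, and is Lipschitz on $X$.

Applying the last inequality and (12) to time shifts gives the key property of the design:
$$|\mathcal K(w(t))-\mathcal PU(t)|\le C\delta\,\|U(t+\cdot)^\perp\|_{\rm w}\qquad\text{along every quiet trajectory.}\tag{15}$$

We allow a gain error $\Delta(t)\in\mathbb R^{m\times m}$ and an additive error $\xi(t)\in\mathbb R^m$, both measurable:
$$U(t)=(I+\Delta(t))\,\mathcal K(w(t))+\xi(t).\tag{16}$$

**Theorem 1 (Nonlinear stabilization).** *Assume (A1) and (A2), and fix $\delta$ small enough. The map $\mathcal K:X\to\mathbb R^m$ is globally Lipschitz, and there are $\varepsilon_0,\Delta_0>0$ with the following property. If*
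$$\sup_t|\Delta(t)|\le\Delta_0,\qquad \varepsilon:=\|w_0\|_{3\lambda}+|\xi|_\sigma\le\varepsilon_0,$$
*then the closed loop (1), (16) has a unique solution, which is global. There is $g_\infty\in X$ such that, for $t\ge0$,*
$$\|g(t)\|_\lambda\le C\varepsilon,\qquad |U|_\sigma\le C\varepsilon,\qquad \|\rho(t)-\rho_0\|_{L^\infty}+\|g(t)-g_\infty\|_X\le C\varepsilon e^{-\lambda t^\gamma},\tag{17}$$
*where $\rho_0$ is the conserved spatial mean of $\rho$.*

In particular $\|u(t)-\mu\|_X\le C\varepsilon$, and $u(t)$ converges weakly to the homogeneous state $\mu+\int g_\infty dx$. Strong convergence to $\mu$ is in general impossible, because (1) conserves $\|u\|_{L^2}$ under every input.

## IV. Proof of Stability (Theorem 1)

We first realize every solution of the target system by a damped trajectory. We then choose the error $e$ so that this trajectory obeys (16).

**Theorem 2 (Damped trajectories).** *For small $\delta$ there is $\varepsilon_1>0$ such that, if $\varepsilon'=\|w_0\|_{3\lambda}+|e|_\sigma\le\varepsilon_1$, there is a unique quiet trajectory from $w_0$ with $U^\perp=\mathcal He$. It satisfies*
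$$\sup_t\|g(t)\|_{\lambda_t}+[F]+|U|_\sigma\le C\varepsilon'.\tag{18}$$

This is proved in Section VI. We record three consequences of bounds of this type. Since $\vartheta<\gamma$, we have $\lambda_t\langle k,kt\rangle^\gamma\ge\lambda t^\gamma+c|k|^\gamma$. Summing Fourier series gives
$$\|F(t)\|_{W^{1,\infty}}\le C[F](1+t)^{-3}e^{-\lambda t^\gamma},\qquad \|w(t)\|_Y+\frac{\|\nabla_yw(t)\|_Y}{1+t}\le C\|g(t)\|_\lambda.\tag{19}$$
Sobolev embedding in $\eta$ gives
$$\sum_jG_j(t)^2\le C\|g(t)\|_{\lambda_t}^2,\qquad G_j(t):=\sup_\eta e^{\lambda_t\langle j,\eta\rangle^\gamma}|\hat g(t,j,\eta)|.\tag{20}$$
Finally, let $w$ satisfy (18), and let $w'$ solve (2) on $[0,T]$ with the same datum and a force $F'$ bounded in $W^{1,\infty}$. The difference is transported by $F'$ with source $\pm(F-F')\cdot\nabla_y(\mu+w)$. The flow preserves measure and changes $y$ by a bounded amount. By (19),
$$\|w(t)-w'(t)\|_X\le C_T\int_0^t\|F(\tau)-F'(\tau)\|_{L^2}d\tau.\tag{21}$$

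*Proof of Theorem 1:* Let $\mathcal C=\{e:|e|_\sigma\le2\varepsilon\}$, a closed convex set for $\|\cdot\|_{\rm w}$. For $e\in\mathcal C$ take the trajectory $(w,U)$ of Theorem 2 and set
$$\mathcal Te=(I+\Delta)\mathcal K(w)+\xi-\mathcal PU.$$

*Invariance.* By (18), $|\mathcal PU(t)|+\|U(t+\cdot)^\perp\|_{\rm w}\le C\varepsilon e^{-\sigma t}$. Hence (15) gives
$$|\mathcal Te|_\sigma\le\varepsilon+C(\delta+\Delta_0)\varepsilon.$$
Choose $\delta$ and $\Delta_0$ so that the right side is at most $2\varepsilon$, and then choose $\varepsilon_0\le\varepsilon_1/3$.

*Continuity.* If $e_i\to e$ in $\|\cdot\|_{\rm w}$, then the forces and inputs converge in that norm by (13). By (21), $\mathcal Te_i(t)\to\mathcal Te(t)$ for almost every $t$. Dominated convergence gives convergence in $\|\cdot\|_{\rm w}$.

*Compactness.* Equations (4), (18) and (19) give
$$\|g_t\|_X\le C\varepsilon(1+t)^{-2}e^{-\lambda t^\gamma}.\tag{22}$$
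We also have $w_k=e^{-itk\cdot y}g_k$ and $|e^{i\alpha}-1|\le2|\alpha|^{1/4}$. The extra quarter of a moment in $\|g\|_\lambda$ therefore yields
$$\|w(t)-w(t')\|_X\le C\varepsilon|t-t'|^{1/4}\qquad\text{for }|t-t'|\le1.$$
So the functions $\mathcal K(w(\cdot))$ are equicontinuous and uniformly bounded. The same holds for the functions $\mathcal PU$, whose derivatives are uniformly bounded. By Arzelà–Ascoli, $\mathcal T\mathcal C$ is relatively compact for $\|\cdot\|_{\rm w}$.

Schauder's theorem gives a fixed point $e=\mathcal Te$. Since $e=U-\mathcal PU$ by (9), the corresponding trajectory satisfies (16). The bounds (17) follow from (18), from (20) with $\rho_k(t)=\hat g(t,k,kt)$, and from (22).

Any other closed-loop solution satisfies $\|F-F'\|_{L^2}\le C\|w-w'\|_X$, because $\mathcal K$ is Lipschitz. Uniqueness follows from (21) and Gronwall's lemma. ∎

When $\Delta=0$ and $\xi=0$, (15) shows that $e=0$ is the fixed point. The input of the nonlinear closed loop then lies exactly in the finite-dimensional space $\mathcal V$.

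## V. Solvability of the Density Equation

### A. Proof of Lemma 1

*The map $\Lambda$.* At an unstable pair, $\tilde m_k(s)=-1/a_k\ne0$. Define $V=\Lambda S$ by requiring
$$\beta_k\tilde V-\tilde S_k/\tilde m_k\quad\text{to vanish to order }\nu(k,s)\text{ at }s,\ \text{for every unstable pair}.\tag{23}$$
These conditions prescribe the pairings $\int V^{\mathsf T}V'dt$ of $V$ with the functions $V'$ in (8). The pairing is nondegenerate on their span, since the span is closed under conjugation. So $V$ exists and is unique in the span. It is real because (23) is invariant under conjugation. The map $\Lambda$ is bounded because $\operatorname{Re}s>\sigma$.

Put $h_k=S_k-m_k*\beta_kU$, so that $D_k\tilde\rho_k=\tilde h_k$ for large $\operatorname{Re}s$. The functions $U$ and $\Pi U$ have the same pairings with (8). Hence $\Pi U=\Lambda S$ holds exactly when each $\tilde h_k$ vanishes at the unstable zeros of $D_k$, with multiplicity. This is necessary if $\|\rho\|_{{\rm w},-1}<\infty$, because $\tilde\rho_k$ is then analytic for $\operatorname{Re}s>\sigma$.

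*Sufficiency.* We show that this vanishing implies $\|\rho_k\|\le C\|h_k\|$, uniformly in $k$, for both scalar norms $\|\cdot\|_{\rm w}$ and $\sup_tW_k|\cdot|$.

The weight $\omega_k(t)=(1+t)^3e^{2\lambda|kt|^\gamma}$ is submultiplicative, and $W_k(t)\le\omega_k(t-\tau)W_k(\tau)$ for $\tau\le t$. So convolution with a kernel in $L^1(\omega_k)$ is bounded in both norms, by the norm of the kernel. Since $\|m_k\|_{L^1(\omega_k)}\le C|k|^{-2}$, a Neumann series handles all but finitely many $k$.

Fix one of the remaining $k$. For an unstable zero $s_0$, let
$$Jh(t)=\int_t^\infty e^{s_0(t-\tau)}h(\tau)\,d\tau,\qquad\text{so that}\qquad \widetilde{Jh}(s)=-\frac{\tilde h(s)-\tilde h(s_0)}{s-s_0}.$$
The operator $J$ is bounded for $\|\cdot\|_{\rm w}$, since $\operatorname{Re}s_0>\sigma$. It is bounded on $L^1(\omega_k)$, since $\omega_k$ increases. It is bounded for $\sup W_k|\cdot|$, since $W_k$ is eventually increasing.

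Multiply $D_k\tilde\rho_k=\tilde h_k$ by $(s+1)/(s-s_0)$. This removes one zero, and it applies $I-(1+s_0)J$ to both the kernel $a_km_k$ and the right side. After finitely many steps we obtain $(1+\tilde p)\tilde\rho_k=\tilde h_k^\sharp$. Here $p\in L^1(\omega_k)$ and $\|h_k^\sharp\|\le C\|h_k\|$. By (A1), $1+\tilde p\ne0$ on $\operatorname{Re}s\ge0$.

We now use Gelfand's weighted Paley–Wiener theorem [9, Ch. 4, §4]. It states that if $\omega\ge1$ is continuous and submultiplicative with $t^{-1}\log\omega(t)\to0$, and if $p\in L^1(\omega)$ satisfies $1+\tilde p\neq0$ on $\operatorname{Re}s\ge0$, then $(1+\tilde p)^{-1}=1+\tilde r$ for some $r\in L^1(\omega)$. Thus $\rho_k=h_k^\sharp+r*h_k^\sharp$, which proves the claimed bound.

To obtain (10), sum over $k$, using $|\kappa_k|\le C/|k|$ and $|\beta_k|\le|k||b_k|$. It remains to check that $[bU]\le C|U|_\sigma$. Young's inequality gives
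$$W_k(t)e^{-\sigma t}\le C\exp\big(C|k|^{\gamma/(1-\gamma)}\big),$$
so this follows from (3). ∎

### B. Proof of Lemma 2

Let $w^L$ solve
$$w^L_t+y\cdot\nabla_xw^L=-(F-F')\cdot\nabla\mu,\qquad w^L(0)=w_0-w_0'.$$
Then $\|w^L(t)\|_X\le\|w_0-w_0'\|_X+C\int_0^t\|F-F'\|_{L^2}d\tau$. The remainder $r=w-w'-w^L$ vanishes at $t=0$ and satisfies
$$r_t+y\cdot\nabla_xr+F\cdot\nabla_yr=-\nabla_y\cdot h,\qquad h=Fw^L+(F-F')w'.$$
By (5), the nonzero modes of $\int r\,dy$ are those of $N-N'$. By $\delta$-smallness,
$$\|h\|_X\le\delta\big(\|w^L\|_X+\|F-F'\|_{L^2}\big).$$

Let $\mathsf X(t;\tau,x,y)$ be the position at time $t$ on the characteristic of $F$ through $(x,y)$ at time $\tau$. For smooth $\phi$ on $\mathbb T^d$, the Lipschitz function $\phi(\mathsf X)$ solves the adjoint equation in $(\tau,x,y)$. We may test against it after a cutoff in $y$, which can be removed because $X\subset L^1$. This gives
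$$\iint r(t)\phi\,dx\,dy=\int_0^t\iint h\cdot\nabla_y[\phi(\mathsf X)]\,dx\,dy\,d\tau.$$

Put $\varsigma=t-\tau$. The equation $\ddot{\mathsf X}=F(t,\mathsf X)$ yields $|\nabla_y\mathsf X|\le\varsigma e^{\sqrt\delta\varsigma}$. The flow preserves measure and changes $y$ by at most $\delta\varsigma$. Changing variables along the flow therefore gives
$$\|\varpi^{-1}(\nabla\phi)(\mathsf X)\|_{L^2_{x,y}}\le C(1+\varsigma)^n\|\nabla\phi\|_{L^2}.$$
By Cauchy–Schwarz and duality,
$$\Big(\sum_{k\ne0}\frac{|N_k-N_k'|^2(t)}{|k|^2}\Big)^{1/2}\le C\int_0^t(1+t-\tau)^{n+1}e^{\sigma(t-\tau)/2}\|h(\tau)\|_X\,d\tau.$$
Multiplying by $e^{-\sigma t}$ and applying Young's inequality in time proves (11). ∎

## VI. Existence of Damped Trajectories

For $z=z_1+z_2$, concavity of $p\mapsto p^\gamma$ gives
$$\langle z\rangle^\gamma\le\langle z_1\rangle^\gamma+\langle z_2\rangle^\gamma-(1-\gamma)\min(\langle z_1\rangle,\langle z_2\rangle)^\gamma.\tag{24}$$
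We also use the following form of Young's inequality:
$$\Big\|\sum_le^{-c\min(|l|,|k-l|)^\gamma}f_lH_{k-l}\Big\|_{\ell^2_k}\le C\|f\|_{\ell^2}\|H\|_{\ell^2}.\tag{25}$$
In Lemmas 3 and 4 the real, zero-mean force $F$ is prescribed.

### A. Regularity of the profile

**Lemma 3.** *If $[F]$ is small enough, then $\|g(t)\|_{\lambda_t}\le\|w_0\|_{2\lambda}+C[F]$ for all $t\ge0$.*

*Proof:* The operator
$$\mathcal L=F(t,x+ty)\cdot(\nabla_y-t\nabla_x)$$
is a divergence-free vector field. Its coefficients are smooth in $(x,y)$, with derivatives bounded locally in time. For $|\alpha|\le n$, the function $h=y^\alpha g$ therefore stays in $H^1$. It solves
$$h_t+\mathcal Lh=(F\cdot\nabla y^\alpha)\,g-y^\alpha F\cdot\nabla\mu,\tag{26}$$
where $F$ is evaluated at $(t,x+ty)$.

For $R\ge1$ and $z=(k,\eta)$, let
$$\varphi(z)=\min(\langle z\rangle^\gamma,R),\qquad A(z)=e^{\lambda_t\varphi(z)},\qquad B(z)=e^{\lambda_t\langle z\rangle^\gamma}.$$
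The multiplier $A$ is bounded, which justifies the energy identity below. Put $z_1=(l,lt)$, $z_2=z-z_1$ and $\underline z=\min(\langle z_1\rangle,\langle z_2\rangle)$. Uniformly in $R$,
$$\max(A(z),A(z_2))\le B(z_1)A(z_2)e^{-c\underline z^\gamma},\tag{27}$$
$$\langle z_2\rangle|A(z)-A(z_2)|\le CB(z_1)A(z_2)e^{-c\underline z^\gamma}\sqrt{\varphi(z)\varphi(z_2)}.\tag{28}$$

Inequality (27) is immediate if $\varphi(z_2)=R$, and otherwise it follows from (24). For (28), suppose first that $\langle z_1\rangle\le\langle z_2\rangle/2$. Then $\varphi(z)$ and $\varphi(z_2)$ are comparable, and
$$|\varphi(z)-\varphi(z_2)|\le C|z_1|\varphi(z_2)/\langle z_2\rangle.$$
Apply the mean value theorem and (27), and absorb $|z_1|$ in the exponential. In the opposite case $\langle z_2\rangle\le2\underline z$, so (27) alone suffices.

The sequence $f_l=B(z_1)|F_l(t)|$ satisfies $\|f\|_{\ell^2}\le[F](1+t)^{-3}$. In Fourier variables,
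$$\widehat{\mathcal Lh}(z)=i\sum_lF_l\cdot(\eta_2-k_2t)\,\hat h(z_2),\qquad z_2=(k_2,\eta_2),$$
and $|\eta_2-k_2t|\le(1+t)\langle z_2\rangle$. Since $\langle\mathcal LAh,Ah\rangle=0$, only the commutator contributes to the energy. By (28), Cauchy–Schwarz in $\eta$, and (25),
$$|\langle A\mathcal Lh,Ah\rangle|\le C[F](1+t)^{-2}\|\sqrt\varphi Ah\|^2.$$

Let $\mathcal E^2=\sum_{|\alpha|\le n}\|A(y^\alpha g)\|^2$, with norms taken in Fourier variables. Let $\mathcal D^2\ge\mathcal E^2$ be the same sum with the additional weight $\sqrt\varphi$. By (27) and (25), $A$ applied to the right side of (26) has norm at most $C[F](1+t)^{-3}(\mathcal E+1)$. Therefore
$$\tfrac12\tfrac{d}{dt}\mathcal E^2\le\big(\dot\lambda_t+C[F](1+t)^{-2}\big)\mathcal D^2+C[F](1+t)^{-3}\mathcal E.$$
Since $\dot\lambda_t=-\lambda\vartheta(1+t)^{-1-\vartheta}$, the bracket is negative for small $[F]$. Integrate and let $R\to\infty$. ∎

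### B. Control of the echoes

**Lemma 4.** *We have $[N]_{-1}\le C[F]\sup_t\|g(t)\|_{\lambda_t}$.*

*Proof:* Put $j=k-l$, $z_1=(l,l\tau)$, $z_2=(j,kt-l\tau)$ and $f_l=\sup_tW_l|F_l|$. By (6), (20) and (24),
$$\frac{W_k(t)|N_k(t)|}{|k|}\le\sum_{l\ne0}f_l\int_0^tQ\,e^{-c\min(\langle z_1\rangle,\langle z_2\rangle)^\gamma}G_j(\tau)\,d\tau,$$
where
$$Q=(t-\tau)\Big(\frac{1+t}{1+\tau}\Big)^3e^{-(\lambda_\tau-\lambda_t)\langle k,kt\rangle^\gamma}.$$
If $1+t>2(1+\tau)$, then $\lambda_\tau-\lambda_t\ge c(1+t)^{-\vartheta}$, and so $Q\le C(1+t)^{-1}$. If $1+t\le2(1+\tau)$, then with $\varsigma=t-\tau$,
$$Q\le C\varsigma\exp\big(-c\varsigma|k|^\gamma(1+t)^{\gamma-1-\vartheta}\big).\tag{29}$$
In both cases $Q\le C(1+\tau)$.

*Region $\langle z_1\rangle\le\langle z_2\rangle$.* Since $l\ne0$, the contribution is at most
$$C\sum_lf_le^{-c|l|^\gamma}\int_0^\infty(1+\tau)e^{-c\tau^\gamma}G_{k-l}(\tau)\,d\tau.$$
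This does not depend on $t$. Minkowski's inequality and (20) bound its $\ell^2_k$ norm as required.

*Region $\langle z_2\rangle<\langle z_1\rangle$.* Bound $G_j(\tau)$ by $C\sup_t\|g\|_{\lambda_t}$, and note that $kt-l\tau=l\varsigma+jt$. Part of the exponential supplies the factor $e^{-c|j|^\gamma}$. By Young's inequality in $k$, it then suffices to prove
$$\int_0^tQ\,e^{-c|l\varsigma+jt|^\gamma}d\varsigma\le C(1+|j|)^3\qquad\text{uniformly in }t,k,l.\tag{30}$$
The case $t\le1$ and the range $1+t>2(1+\tau)$ contribute $O(1)$. In the rest we use (29) and distinguish three sets.

1. If $|l|\varsigma\ge2|j|t$, which always holds when $j=0$, then $|l\varsigma+jt|\ge\varsigma/2$. The contribution is $O(1)$.

2. If $j\ne0$ and $|l|\varsigma\le|j|t/2$, then $|l\varsigma+jt|\ge t/2$. The contribution is again $O(1)$.

3. Otherwise $j\ne0$ and $t/(2|l|)\le\varsigma\le2|j|t/|l|$.

On the third set we use $|l|\le2|k||j|$ and $\int_{\mathbb R}e^{-c|l\varsigma+jt|^\gamma}d\varsigma\le C/|l|$. Put $p=t/|l|^2$. The choice of $\vartheta$ gives $t^{\gamma-\vartheta}|l|^{\gamma-1}=p^{\gamma-\vartheta}$. The contribution is therefore at most
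$$C|j|\,p\exp\big(-c|j|^{-\gamma}p^{\gamma-\vartheta}\big)\le C|j|^{1+\gamma/(\gamma-\vartheta)}\le C|j|^3,$$
because $\gamma/(\gamma-\vartheta)=2\gamma/(1-\gamma)<2$. This proves (30). ∎

### C. Successive approximation

*Proof of Theorem 2:* Given a force $F$, solve the linear equation (2) from $w_0$ and form $S=S^0+N$. Set $U=\Lambda S+\mathcal He$, solve (7) for a function $\rho^+$, and put
$$F^+_k=\kappa_k\rho^+_k+b_kU.$$
By (9), $\Pi U=\Lambda S$, so Lemma 1 applies. Sobolev embedding gives $[S^0]_{-1}\le C\|w_0\|_{3\lambda}$. Lemmas 1, 3 and 4 then yield
$$[F^+]+|U|_\sigma\le C_1\big(\varepsilon'+[F](\varepsilon'+[F])\big).$$
For small $\varepsilon'$, the map $F\mapsto F^+$ therefore preserves the set $\mathcal B$ of real zero-mean forces with $[F]\le2C_1\varepsilon'$. This set is complete for $\|\cdot\|_{\rm w}$, by Fatou's lemma.

If $\varepsilon_1$ is small in terms of $\delta$, then Lemma 3 and (19) show that every $F\in\mathcal B$ generates a $\delta$-small pair. Lemmas 1 and 2 now give
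$$\|F^+-F'^+\|_{\rm w}\le C\delta\|F-F'\|_{\rm w},$$
so the map is a contraction for small $\delta$.

At its fixed point, comparing (5) with (7) shows that $\rho_k^+$ equals the actual density $\rho_k$ for $k\ne0$. Hence $(w,U)$ solves the nonlinear plant, is quiet, and satisfies (18). Uniqueness follows from (13). ∎

## VII. Necessity and the Number of Inputs

**Theorem 3 (Necessity of the rank condition).** *If (A2) fails, there are a real $h$ with $\|h\|_{3\lambda}<\infty$ and a constant $c>0$ such that every global solution with $w_0=\varepsilon h$, under any input, satisfies*
$$\sup_t\big(\|w(t)\|_X+|U(t)|\big)\ge c\sqrt\varepsilon.$$
*In particular, no control law achieves (17).*

*Proof:* Take $\operatorname{Re}s>0$ and a nontrivial relation $\sum_{k\in Z_s}\alpha_k\beta_k=0$. Let
$$\psi_k=\frac{e^{-ik\cdot x}}{s+ik\cdot y},\qquad z(w)=\sum_{k\in Z_s}\alpha_ka_k\iint\psi_kw.$$
We have $y\cdot\nabla_x\psi_k=s\psi_k-e^{-ik\cdot x}$ and $\int(s+ik\cdot y)^{-1}\nabla\mu\,dy=ik\,\tilde m_k(s)$. Testing (2) against $\psi_k$ gives
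$$\frac d{dt}\iint\psi_kw=s\iint\psi_kw-D_k(s)\rho_k-\tilde m_k(s)\beta_kU+\iint wF\cdot\nabla_y\psi_k.$$
For $k\in Z_s$ we have $D_k(s)=0$ and $a_k\tilde m_k(s)=-1$. The input therefore cancels in the sum, and
$$|\dot z-sz|\le C\|F\|_{L^2}\|w\|_X\le CL^2,$$
where $L$ is the supremum in the statement. If $L<\infty$, then $z$ is bounded, which forces $|z(w_0)|\le CL^2/\operatorname{Re}s$.

Choose $k$ with $\alpha_k\ne0$. The functional $z$ is nonzero on $e^{ik\cdot x}(s+ik\cdot y)e^{-|y|^2}$, and hence on its real or its imaginary part. Take that part as $h$. ∎

**Corollary 1.** *Assume (A1), and let $m_*=\max_{\operatorname{Re}s>0}\#Z_s$.*

*(i) The least number of fixed actuators for which (17) can be achieved is $m_*$. They can be identical electrodes, $-\nabla\phi(x-x_j)$, supported in any prescribed nonempty open set.*

*(ii) For every $y_*\in\mathbb R^d$ outside finitely many hyperplanes, Theorem 1 holds with the single actuator $-\nabla\phi(x-ty_*)$, in the frame that moves with it. The support of $\phi$ can be arbitrarily small.*

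*Proof:* Theorem 3 shows that $m\ge m_*$ is necessary. Choose a nonzero Gevrey bump $\phi\ge0$ such that $\nabla\phi$ satisfies (3). If its support is close enough to $0$, then $\phi_k\ne0$ for all the finitely many unstable $k$.

For (i), $\beta_k=|k|^2\phi_k\,(e^{-ik\cdot x_j})_{j\le m_*}$. Distinct exponentials are linearly independent. For each $s$, a maximal minor of $(e^{-ik\cdot x_j})_{k\in Z_s,\,j\le m_*}$ is thus a nonzero trigonometric polynomial in the positions $x_j$. So (A2) holds for almost all positions.

For (ii), the function $u(t,x+ty_*,y+y_*)$ solves (1) with a fixed actuator and the equilibrium $\mu(\cdot+y_*)$. Its dispersion function is $D_k(s-ik\cdot y_*)$. Thus (A1) is preserved, and each unstable root $s$ of $D_k$ moves to $s+ik\cdot y_*$. Outside finitely many hyperplanes, roots belonging to different $k$ are distinct. Then (A2) reduces to $\phi_k\neq0$. ∎

## VIII. Explicit Example

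Take Vlasov–Poisson with $d=1$, $a=169/5$, and the two-stream equilibrium
$$\mu(y)=\frac1{2\pi}\Big(\frac1{1+(y-3)^2}+\frac1{1+(y+3)^2}\Big),\qquad \hat\mu(\eta)=e^{-|\eta|}\cos3\eta.$$
With $P=(s+|k|)^2$,
$$D_k(s)=1+a\,\frac{P-9k^2}{(P+9k^2)^2}.$$
The numerator of $D_k$ is quadratic in $P$, with real roots of negative sum. A zero with $\operatorname{Re}s\ge0$ requires a root $P\ge k^2$. This occurs exactly when $100k^2\le8a$, that is, for $k=\pm1$. The root is then $P=4$, so $s=1$.

Hence (A1) holds and $m_*=2$. One fixed electrode cannot achieve (17). One electrode moving at any nonzero speed can, and so can two fixed ones.

For two even electrodes centered at $0$ and $\pi/2$, we have $\mathcal V=e^{-t}\mathbb R^2$. Condition (23) gives the linear part of the law:
$$(\mathcal K_0w)^1-i(\mathcal K_0w)^2=-\frac{338}{5\phi_1}\iint\frac{e^{-ix}}{1+iy}\,w(x,y)\,dx\,dy.$$
With the correction $\mathcal K_1$ added and no actuator errors, the input of the nonlinear closed loop is exactly $U(t)=e^{-t}\mathcal K(w_0)$.

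## IX. Conclusions and Open Problems

Scalar inputs can stabilize a nonlinear, conservative continuum of transport PDEs in any dimension. In the absence of neutral modes, the linear rank test decides exactly when this is possible with a linear bound.

The result is local and uses the full state. The correction $\mathcal K_1$ is defined by a variational formula and has no closed form. We do not know whether a linear law, or an output feedback, can produce Landau damping with localized actuators. Our proof needs the input to decay faster than the field, which is also why the additive error is required to decay exponentially.

Equilibria with neutral modes remain open. So does the question of whether one fixed actuator can stabilize when $m_*>1$ by using the quadratic terms. Theorem 3 shows that the excursions would then have to be at least of order $\sqrt\varepsilon$.
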